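# Quasipositive connected sums, by switching the two projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov proved that a connected sum of links is quasipositive if and only if both summands are. We give a proof that uses no several complex variables and no symplectic or contact topology. Its analytic content is one scalar $\bar\partial$-equation on the unit disc, which we solve directly and use twice. The argument also proves the braid version of the theorem, conjectured by Orevkov.

## 1. Introduction

A braid is *quasipositive* if it is a product of conjugates of the Artin generators $\sigma_j$. It is *strongly quasipositive* if it is a product of band generators $(\sigma_k\cdots\sigma_j)\sigma_j(\sigma_k\cdots\sigma_j)^{-1}$, $j\le k$. An oriented link in $S^3$ is (strongly) quasipositive if it is the closure of such a braid.

**Theorem A** (Orevkov [O2]). *Let $L=L_1\#L_2$ be a connected sum of links, along any components.*

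*(a) $L$ is quasipositive if and only if $L_1$ and $L_2$ are.*

*(b) $L$ is strongly quasipositive if and only if $L_1$ and $L_2$ are.*

**Previous work.** Part (a) is the main result of [O2], whose proof is the only one I know. That proof realizes $L$ by an algebraic curve and fills the decomposing sphere by a Levi-flat ball, using the Bedford–Klingenberg theorem with an added transversality statement. It smooths the two halves using Takeuchi's theorem and recognizes them as 4-balls by Eliashberg's theorem. Finally it applies the Boileau–Orevkov theorem on curves in pseudoconvex balls. This last theorem was proved with Gromov's pseudoholomorphic curves; Hayden [H2] later gave a contact-topological proof.

**What is new.** We prove (a) without any of these results. Write $\operatorname{sh}_k$ for the shift $\sigma_j\mapsto\sigma_{j+k}$. For $X_1\in B_m$ and $X_2\in B_n$, put
$$X_1\#X_2=X_1\operatorname{sh}_{m-1}(X_2)\in B_{m+n-1}.$$
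We deduce (a) from the following statement.

**Theorem B.** *$X_1\#X_2$ is quasipositive if and only if $X_1$ and $X_2$ are.*

This is Conjecture 4 of [O2], and to my knowledge it was open. The case $X_2=\sigma_1$ is the main theorem of [O1], proved there with pseudoholomorphic curves. We do not use that case, so it too gets a new proof.

**The idea.** A quasipositive braid bounds a surface in $\{|z|\le1\}\times\mathbb C_w$ on which $z$ is an orientation-preserving branched map. One lemma modifies $w$ so that it is such a map too, without changing $\operatorname{Im}w$ on the boundary. For a composite braid, the argument principle shows that $\{\operatorname{Im}w=0\}$ is a single arc. We cut along this arc and attach a half-disc. This spoils $z$ but not $w$. The same lemma, with $z$ and $w$ switched, repairs $z$.

**Inputs and credit.** Theorem B uses only classical tools: the Cauchy transform, Schauder's fixed point theorem, and the topology and function theory of surfaces, including the theorems of Schoenflies and Stoïlow. To pass from braids to links we use unique prime factorization and the Birman–Menasco composite braid theorem. Both are three-dimensional statements about arbitrary links, with no positivity in them.

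The method of Lemma 2 is adapted from Chirka's proof of Słodkowski's theorem [C]. Cutting along one arc, found by counting intersections with a family of discs, is Orevkov's idea [O2]. Part (b) is included for completeness; its short proof is essentially the known one.

## 2. Fillings

Let $D$ be the closed unit disc. A *closed braid* is the subset of $\partial D\times\mathbb C$ traced by a loop of configurations of $N$ points of $\mathbb C$. It determines a conjugacy class in $B_N$, where $\sigma_j$ is a counterclockwise half-turn. Surfaces are compact, oriented, possibly disconnected, and have no closed components. They are topological unless stated otherwise.

Call a continuous map $p:\Sigma\to\mathbb C$ *positive* if near each interior point $x$ it equals $p(x)+\zeta^d$, $d\ge1$, in some oriented topological chart $\zeta$ centred at $x$. If $d>1$, then $x$ is a *branch point*. These charts make the interior a Riemann surface on which $p$ is holomorphic.

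Stoïlow's theorem [S] says that a continuous, open, discrete map of surfaces is locally a power map in topological charts. We use it in the following form.

> **(S)** If every interior point $x$ is an isolated zero of $p-p(x)$ with positive index (winding number), then $p$ is positive, and the index at $x$ is $d$.

A *filling* is a continuous injection $(z,w):\Sigma\to D\times\mathbb C$ such that $z^{-1}(\partial D)=\partial\Sigma$ and $z:\Sigma\to D$ is an orientation-preserving local homeomorphism near $\partial\Sigma$. Its boundary is a closed braid.

A filling is *$z$-positive* if $z$ is positive and $w$ is an orientation-preserving local homeomorphism near each branch point of $z$. It is *$w$-positive* if the same holds with $z$ and $w$ switched.

A *smooth pair* is a smooth embedding $(p,q):\Sigma\to D\times\mathbb C$ of a bordered Riemann surface such that:

- $p$ is holomorphic, with finitely many critical points, all interior;
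- $q$ is holomorphic near these points.

The next lemma is Rudolph's geometric reading of the definition of quasipositivity [R1].

**Lemma 1.** *The boundary of a $z$-positive filling is quasipositive. Conversely, every smooth closed braid representing a quasipositive braid bounds a filling $(z,w)$ that is a smooth pair.*

*Proof.* A $z$-positive filling defines a map from $D$ minus the branch values to configuration space. The boundary loop is a product of conjugates of small loops around these values. Near a branch point of order $d$, the $d$ strands are the image, under an orientation-preserving embedding of a disc, of a regular $d$-gon turning through $2\pi/d$. They contribute a conjugate of $\sigma_1\cdots\sigma_{d-1}$.

Conversely, a factorization into $k$ conjugates of generators gives a smooth extension of the boundary loop over $D$ minus $k$ small discs, with a positive half-turn around each disc. Near the $j$-th disc we may take two of the points to be the roots of $(w-w_j)^2=z-z_j$, with $z_j$ its centre, and the other points to be constant. The same formulas extend the surface over that disc. ∎

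## 3. Making the other coordinate positive

Derivatives of continuous functions are taken in the sense of distributions. The product and chain rules used below follow by mollification.

**Lemma 2.** *Let $h:\mathbb C^2\to\mathbb C$ be smooth with compact support. For each $c\in\mathbb C$ there is a unique continuous $f_c:D\to\mathbb C$ with*
$$\bar\partial f_c(a)=h(a,f_c(a))\ \text{ for }|a|<1,\qquad \operatorname{Im}f_c=\operatorname{Im}c\ \text{ on }\partial D,\qquad f_c(1)=c.\tag{1}$$
*The map $\Phi(a,c)=(a,f_c(a))$ is a homeomorphism of $D\times\mathbb C$.*

*Proof.* For $g\in L^\infty(D)$, the Cauchy transform
$$Cg(a)=\frac1\pi\int_D\frac{g(\zeta)}{a-\zeta}\,dA(\zeta)$$
satisfies $\bar\partial Cg=g$ in $D$. It is holomorphic outside $D$, vanishes at $\infty$, and has $C^{1/2}$-norm at most a constant times $\|g\|_\infty$. Put
$$Tg(a)=Cg(a)+\overline{Cg(1/\bar a)}-2\operatorname{Re}Cg(1).$$
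Then $T:L^\infty(D)\to C(D)$ is a compact real-linear operator. Moreover $\bar\partial Tg=g$, the function $Tg$ is real on $\partial D$, and $Tg(1)=0$.

This gives the classical similarity principle. Suppose $u\in C(D)$ satisfies $|\bar\partial u|\le M|u|$. Put $s=T(\bar\partial u/u)$, reading the quotient as $0$ where $u=0$. Then $\bar\partial(e^{-s}u)=0$, so
$$u=e^sF,\qquad F\text{ holomorphic},\quad s\text{ continuous and real on }\partial D,\quad s(1)=0.\tag{2}$$

*Existence.* The map $f\mapsto c+T\big(h(\cdot,f)\big)$ is continuous on $C(D)$ and has relatively compact image. By Schauder's theorem it has a fixed point. This solves (1), and $|f-c|$ is bounded independently of $c$.

*Uniqueness and disjointness.* Let $f,\tilde f$ solve (1) for $c,\tilde c$. Since $h$ is Lipschitz, (2) applies to $u=f-\tilde f$. On $\partial D$ we have
$$\operatorname{Im}F=e^{-s}\operatorname{Im}(c-\tilde c).$$
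If $\operatorname{Im}(c-\tilde c)\ne0$, then $\operatorname{Im}F$ has no zero in $D$, by the maximum principle. Otherwise $F$ is constant, equal to $F(1)=c-\tilde c$. So $u\equiv0$ if $c=\tilde c$, and $u$ has no zero in $D$ if $c\ne\tilde c$.

Compactness of $T$ and uniqueness show that $f_c$ depends continuously on $c$. Thus $\Phi$ is a continuous injection at bounded distance from the identity. It is therefore proper, and it is onto each fibre $\{a\}\times\mathbb C$ by Brouwer's theorem. Hence it is a homeomorphism. ∎

Since $f_c(1)=c$, the maps
$$\Phi_t(a,c)=\big(a,\ f_c((1-t)a+t)\big),\qquad 0\le t\le1,\tag{3}$$
form a fibrewise isotopy from $\Phi$ to the identity. In particular, $\Phi$ preserves the conjugacy class of every closed braid. Over $\partial D$ it also preserves the imaginary part of the second coordinate.

**Lemma 3.** *Let $(p,q)$ be a smooth pair. There is a homeomorphism $\Phi$ as in Lemma 2 such that the function $Q$ defined by $(p,Q)=\Phi^{-1}(p,q)$ has the following properties.*

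*(i) On each component of $\Sigma$, either $Q$ is constant, or $Q$ is positive and has no branch point in common with $p$.*

*(ii) Suppose that $|q|<1$ in the interior, $|q|=1$ on $\partial\Sigma$, and $q$ is holomorphic near $\partial\Sigma$. Then $|Q|<1$ in the interior and $Q=q$ near $\partial\Sigma$.*

*Proof.* Away from its critical points, $p$ is a local coordinate. The function $\partial q/\partial\bar p$ vanishes near those points, so it is smooth on $\Sigma$. Since $(p,q)$ is an embedding, there is $h\in C_c^\infty(\mathbb C^2)$ with
$$h(p,q)=\partial q/\partial\bar p.$$
Choose $h$ to vanish near the images of the critical points, and apply Lemma 2.

In case (ii), we may also choose $h$ supported in $\mathbb C\times\{|c|<r\}$ for some $r<1$. Then $f_c\equiv c$ for $|c|\ge r$, so $\Phi$ is the identity there. This proves (ii).

For (i), fix an interior point $x$. Put $c=Q(x)$ and $u=q-f_c\circ p$, so that $u(x)=0$. In any local holomorphic coordinate,
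$$\bar\partial u=\overline{p'}\,\big(h(p,q)-h(p,f_c\circ p)\big),$$
and hence $|\bar\partial u|\le M|u|$. By (2), $u$ is locally a holomorphic function times a nonvanishing continuous one. So either $u$ vanishes on the whole component of $x$, and then $Q\equiv c$ there, or $x$ is an isolated zero of $u$ of positive index.

If $x$ is a critical point of $p$, then $f_c$ is holomorphic near $p(x)$. Hence $u$ is holomorphic near $x$, with $du(x)=dq(x)\neq0$, and the index is $1$.

Finally, the second coordinate of $\Phi_t(p,Q)-\Phi_t(p,c)$ is a homotopy from $u$ to $Q-c$ whose zero set does not depend on $t$. So $u$ and $Q-c$ have the same index at $x$. Now (i) follows from (S). ∎

**Proposition 4.** *The boundary of a $w$-positive filling is quasipositive.*

*Proof.* We smooth $z$ and then apply Lemma 3 with $w$ as first coordinate.

Give the interior the complex structure in which $w$ is holomorphic. The map $z$ is a covering over a collar of $\partial D$. So we may replace $\Sigma$ by $\{|z|\le\rho\}$ and $z$ by $z/\rho$, with $\rho<1$ close to $1$, without changing the class of the boundary braid. Choose $\rho$ so that the new boundary avoids the countably many branch points of $w$. Now $w$ has finitely many branch points and is locally injective at all other points of $\Sigma$.

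*Near the branch points.* On a small disc around each branch point, replace $z$ by a homeomorphism with the same image and boundary values that is holomorphic near the centre. This is possible by Schoenflies' theorem, since $z$ preserves orientation there. The map $(z,w)$ stays injective: a small bidisc about the image point meets only a piece of $\Sigma$ on which $z$ is injective, and the change takes place inside that bidisc.

Let $U$ be an open neighbourhood of the branch points such that $z$ is holomorphic near $\overline U$. The pairs $x\ne y$ with $w(x)=w(y)$, not both in $U$, form a compact set. On it, $|z(x)-z(y)|>2\varepsilon$ for some $\varepsilon>0$. So $(z,w)$ stays injective under any change of $z$ that is smaller than $\varepsilon$ and vanishes on $U$.

*Near the boundary.* Parametrize each boundary circle by a periodic map $\lambda(t)$ with $z(\lambda(t))=e^{it}$. Approximate $\lambda$ uniformly by a real-analytic embedding $\mu$ of a parallel interior circle; for instance, identify a collar conformally with a round annulus. Discard the collar outside $\mu$. Extend $\mu$ holomorphically and put
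$$\tilde z(\mu(t))=e^{it}\qquad\text{for small }\operatorname{Im}t\ge0 .$$
If $\mu$ is close enough to $\lambda$, then $\tilde z$ is $\varepsilon$-close to $z$ near the new boundary. By a partition of unity, extend it to a smooth function $\tilde z$ with $\tilde z=z$ on $U$, with $|\tilde z-z|<\varepsilon$, and with $|\tilde z|<1$ in the interior. The new boundary $t\mapsto(e^{it},w(\mu(t)))$ is a small perturbation of the old closed braid, so it has the same conjugacy class.

*Switching.* Rescale $w$ so that $|w|\le1$. Then $(p,q)=(w,\tilde z)$ is a smooth pair as in Lemma 3(ii). The resulting $Q$ equals $\tilde z$ near the boundary, so it is constant on no component. By Lemma 3, $(Q,w)$ is a $z$-positive filling with the same boundary as $(\tilde z,w)$. Lemma 1 finishes the proof. ∎

## 4. Proof of Theorem B

The "if" part is clear. Suppose that $X_1\#X_2$ is quasipositive.

Represent it by a smooth closed braid $K$ as follows. Over $z=\pm1$ the points are $i(k-m)$, $1\le k\le m+n-1$, so the $m$-th point is $0$.

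- Over the open upper semicircle of $\partial D$, the first $m$ points perform $X_1$ in $\{\operatorname{Im}w<0\}$, and the others stay in $\{\operatorname{Im}w>0\}$.
- Over the open lower semicircle, the last $n$ points perform $X_2$ in $\{\operatorname{Im}w>0\}$, and the others stay in $\{\operatorname{Im}w<0\}$.

Thus $\operatorname{Im}w$ vanishes on $K$ only at $(\pm1,0)$, and it changes sign there. We also arrange that $\operatorname{Im}w$ is nonconstant on every component of $K$. The rotation $(z,w)\mapsto(-z,-w)$ interchanges the roles of $X_1$ and $X_2$, up to conjugacy. So it suffices to prove that $X_1$ is quasipositive.

**Step 1: make the second coordinate positive.** By Lemma 1, $K$ bounds a filling $(z,w):\Sigma\to D\times\mathbb C$ that is a smooth pair. Let $(z,W)=\Phi^{-1}(z,w)$ be given by Lemma 3. On $\partial\Sigma$ we have $\operatorname{Im}W=\operatorname{Im}w$, so $W$ is constant on no component. Hence $(z,W)$ is a $w$-positive filling.

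**Step 2: the set $\gamma=\{\operatorname{Im}W=0\}$ is an arc.** Let $x_\pm$ be the two points of $\gamma\cap\partial\Sigma$, with $z(x_\pm)=\pm1$. Let $I$ be the closed real interval with ends $W(x_\pm)$.

The cycle $W(\partial\Sigma)$ meets the real axis only at these two crossings. Its winding number is therefore $0$ about real points outside $I$, and $\pm1$ about interior points of $I$. Since $W$ is positive, this number counts preimages with positive multiplicities. So real points outside $I$ have no preimage, and each interior point of $I$ has exactly one, which is not a branch point.

The map $W$ is open on the interior of $\Sigma$, so the ends of $I$ have no interior preimage. Also $I$ is not a single point, because $\operatorname{Im}W$ takes both signs on the interior of the component containing $x_\pm$, and so vanishes somewhere in that interior. Hence $W:\gamma\to I$ is a continuous bijection of compact sets. Thus $\gamma$ is a properly embedded arc from $x_-$ to $x_+$. It cuts off the subsurface $\Sigma_-=\{\operatorname{Im}W\le0\}$.

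**Step 3: replace the other half by a half-disc.** Let $E$ be the closed half-disc in the upper half-plane with diameter $I$. Glue $E$ to $\Sigma_-$ by $W:\gamma\to I$, and call the result $\Sigma'$. Extend $W$ by the inclusion $E\subset\mathbb C$. The extension is positive and has no branch point in $E$.

Next we extend $z$ over $E$. Take short end-arcs $\gamma_\pm$ of $\gamma$ at $x_\pm$, which $z$ embeds disjointly in $D$. Complete their images to a properly embedded arc from $-1$ to $1$. Let $R$ be the closed region between this arc and the lower semicircle of $\partial D$. Let $E_0\subset E$ be the half-disc whose diameter is the middle part of $I$, between $W(\gamma_-)$ and $W(\gamma_+)$.

By Schoenflies' theorem, $z|_{\gamma_\pm}$ extends to a homeomorphism $\overline{E\setminus E_0}\to R$ taking the outer semicircle to the lower semicircle of $\partial D$. Extend $z$ continuously over $E_0$, with values in the open disc.

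Near $x_\pm$, the set $\Sigma_-\cap\partial\Sigma$ lies over the upper semicircle. So, near these points, $z$ maps $\Sigma_-$ and $E$ to opposite sides of $z(\gamma_\pm)$. Hence $z$ is a local homeomorphism along all of $\partial\Sigma'$. It preserves orientation there, because it does so along the old part of each boundary circle.

The map $(z,W)$ is injective on $\Sigma_-$, and $W$ distinguishes each point of $E\setminus I$ from all other points of $\Sigma'$. Thus $(z,W)$ is a $w$-positive filling on $\Sigma'$. By Proposition 4, its boundary $K'$ is quasipositive.

**Step 4: identify the boundary.** The closed braid $\Phi(K')$ consists of $K\cap\{\operatorname{Im}w\le0\}$ and a single strand in $\{\operatorname{Im}w>0\}$ over the open lower semicircle. By the construction of $K$, it represents $X_1$. By (3), so does $K'$. Hence $X_1$ is quasipositive. ∎

## 5. Proof of Theorem A(a)

An *exchange move* in $B_N$ is a replacement
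$$U\sigma_{N-1}V\sigma_{N-1}^{-1}\ \longleftrightarrow\ U\sigma_{N-1}^{-1}V\sigma_{N-1},\qquad U,V\in B_{N-1}.$$
It does not change the link type. We use two classical facts.

> **Unique factorization** (Schubert for knots, Hashizume [Ha] for links). Every oriented link is built from unknots and non-split prime links by split unions and connected sums. The multiset of prime links used is determined by the link.

> **Birman–Menasco theorem** ([BM]; see also [D, §3.3, Theorem 3]). If the closure of $X\in B_N$ is split, then conjugations and exchange moves take $X$ to a braid $X_1\operatorname{sh}_m(X_2)$. If the closure is non-split and composite, they take $X$ to a braid $X_1\#X_2$. In both cases $X_1\in B_m$ and $X_2\in B_n$ with $m,n<N$.

**Lemma 5.** *Exchange moves preserve quasipositivity. If $X_1\in B_m$, $X_2\in B_n$, and $X_1\operatorname{sh}_m(X_2)$ is quasipositive, then so are $X_1$ and $X_2$.*

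*Proof.* The first claim follows an observation of Birman and Wrinkle [BW], used for this purpose by Hayden [H1]. Put $\alpha=\sigma_{N-1}$ and $\beta=\sigma_N$. By conjugation and Theorem B with $X_2=\sigma_1$, a word in $B_N$ is quasipositive if and only if the word in $B_{N+1}$ obtained by inserting one letter $\beta$, at any place, is quasipositive.

The braid relation gives $\alpha\beta\alpha^{-2}=\beta^{-2}\alpha\beta$ and $\beta\alpha\beta^{-2}=\alpha^{-2}\beta\alpha$. Since $\beta$ commutes with $U$ and $V$,
$$\beta\,\big(U\alpha V\alpha\beta\alpha^{-2}\big)\,\beta^{-1}=U\beta\alpha\beta^{-2}V\alpha=U\alpha^{-2}\beta\alpha V\alpha .$$
Deleting $\beta$ from the word in parentheses and from the last word gives the two sides of the exchange move.

For the second claim, regard $X_1$ as an element of $B_{m+1}$. Then $X_1\operatorname{sh}_m(X_2)=X_1\#X_2$, so $X_2$ is quasipositive. The same braid equals $X_1\#\operatorname{sh}_1(X_2)$ with $X_1\in B_m$, so $X_1$ is quasipositive. ∎

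The prime factors of $L_1\#L_2$ are those of $L_1$ together with those of $L_2$. So it suffices to show that *a link is quasipositive if and only if all its prime factors are.*

Split unions and connected sums of quasipositive links are quasipositive. Indeed, they are the closures of $X_1\operatorname{sh}_m(X_2)$ and $X_1\#X_2$. For the sum, first conjugate so that the chosen components contain the last strand of $X_1$ and the first strand of $X_2$. This proves "if".

Conversely, let $X\in B_N$ be quasipositive, and argue by induction on $N$. If its closure is the unknot or a non-split prime link, there is nothing to prove. Otherwise apply the Birman–Menasco theorem. By Lemma 5 and Theorem B, the resulting braids $X_1$ and $X_2$ are quasipositive. They have fewer strands, so the prime factors of their closures are quasipositive. These are exactly the prime factors of the closure of $X$. ∎

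## 6. Proof of Theorem A(b)

A product of band generators determines a Seifert surface made of parallel discs and positively half-twisted bands. Surfaces isotopic to these are called *quasipositive*. As in [O2], we use two facts.

- A quasipositive surface has maximal Euler characteristic among Seifert surfaces of its boundary without closed components (Bennequin [Be]).
- A full subsurface of a quasipositive surface is quasipositive (Rudolph [R2]). Here $S'\subset S$ is *full* if every simple closed curve in $S'$ that bounds a disc in $S$ bounds one in $S'$.

Again it suffices to show that a link is strongly quasipositive if and only if its prime factors are. The "if" part is as in §5. The conjugations needed there can be taken to be powers of $\sigma_{N-1}\cdots\sigma_1$, which permute the band generators and rotate the strands cyclically.

Conversely, let $L$ bound a quasipositive surface $S$. Then $S$ is incompressible, since compressing it and discarding any closed component would increase $\chi$. Suppose $L$ is split, or non-split and composite. Choose a splitting sphere, respectively a nontrivial decomposing sphere, $\Gamma$, transverse to $S$ and meeting it in the fewest possible circles.

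Suppose there is such a circle. Then one of the circles bounds a disc in $\Gamma$ whose interior misses $S$, and hence it bounds a disc in $S$. Surger $\Gamma$ along an innermost subdisc of the latter. This gives two spheres, each with fewer circles. In the split case, one of them still splits $L$. In the composite case, one misses $L$ and so bounds a ball missing $L$, and the other gives the same decomposition as $\Gamma$. Both cases contradict minimality.

So $\Gamma\cap S$ is empty or a single arc. The two halves of $S$ are then full subsurfaces, and their boundaries are strongly quasipositive. Induction on the number of split pieces plus the number of prime factors finishes the proof. ∎
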